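\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=1.15in]{geometry}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{lemma}[example]{Lemma}

\newenvironment{Proof}{\noindent{\it Proof -- }}{\hfill$\square$\bigskip}

\def\NSym{{\bf Sym}}
\def\Sym{\mathit{Sym}}
\def\PF{{\rm PF}}
\def\chb{{\bf ch}}
\def\Des{\operatorname{Des}}
\def\Add{\operatorname{Add}}
\def\Rem{\operatorname{Rem}}
\def\wt{\operatorname{wt}}
\def\bwt{\overline{\rm wt}}
\def\sh{\operatorname{sh}}
\def\SYT{{\rm SYT}}
\def\Ht{\widetilde H}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SG{{\mathfrak S}}

\title[Noncommutative Lagrange inversion and nabla]
{Noncommutative Lagrange Inversion\\ and the Nabla Operator}
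\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add a second parameter to the noncommutative Frobenius characteristic of
parking functions. The resulting function has generalized $q,t$-Catalan numbers
as ribbon coefficients, solves the noncommutative $q$-Lagrange equation at
$t=1$, and projects onto the bigraded character of diagonal harmonics. The proof
rests on a ribbon expansion of Macdonald polynomials. We deduce that for large
$n$, this character is not afforded by any bigraded projective $0$-Hecke module.
\end{abstract}

\maketitle

\section{Introduction}

The Lagrange equation $g=\sum_{n\ge0}h_ng^n$ defines a series of symmetric
functions whose term of degree $n$ is the character of $\SG_n$ on the set
$\PF_n$ of parking functions. This fact has been refined in two directions.

The first one introduces two parameters. Garsia and Haiman \cite{GH} constructed
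a $q,t$-analog of the solution, now written $\omega\nabla e_n$ \cite{BGHT}. Up to
the sign twist $\omega$, it is the bigraded character of diagonal harmonics
\cite{Hai}, and its monomial expansion is given by the shuffle theorem \cite{CM}.

The second one removes commutativity. Novelli and Thibon \cite{NT} regard
${\mathbb C}\PF_n$ as a graded projective module over the $0$-Hecke algebra
$H_n(0)$. Its characteristic $\chb_q(\PF_n)$ is a noncommutative symmetric
function. (We grade by the area, which reverses their grading.) Their main result
is that the series $L(x)=\sum_n(qx)^{n+1}\chb_q(\PF_n)$ is an explicit quotient
of two series, and solves the noncommutative $q$-Lagrange equation of
\cite{Ges,PPR},
\begin{equation}\label{qlag}
L(x)=qx\sum_{n\ge0}S_n\,L(q^{n-1}x)\cdots L(qx)L(x)\,.
\end{equation}
They also compute the characteristic of $(k,l)$-parking functions. Priez and
Virmaux \cite{PV} have treated arbitrary boundaries in the ungraded case, and the
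series $g$ is studied further in \cite{NT2,NT3}, without a second parameter.
Noncommutative analogs of Macdonald polynomials and of $\nabla$ are also
available \cite{HLT,BZ}, but their known link with the commutative theory is
confined to hook shapes.

We shall combine the two refinements. Lifts of $\omega\nabla e_n$ exist for
trivial reasons, and the problem is to find one with explicit coefficients which
extends $\chb_q(\PF_n)$. Let $f(I)\in\Z[q,t]$ be the generalized $q,t$-Catalan
number \cite{GN,GHSR} indexed by a composition $I$, and let $I^c$ be the
complementary composition. Our lift is
\begin{equation}\label{Gn}
G_n(q,t;A)=\sum_{I\vDash n}f(I^c)\,R_I(A)\,.
\end{equation}
With $s_\lambda=s_\lambda(q,t)$ a Schur polynomial in two variables, the first
values are
\begin{equation}\label{first}
\begin{split}
G_1&=R_1\,,\qquad G_2=s_1R_2+R_{11}\,,\\
G_3&=(s_3+s_{11})R_3+s_2R_{21}+s_1R_{12}+R_{111}\,,\\
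G_4&=(s_6+s_{41}+s_{31})R_4+(s_5+s_{31})R_{31}+(s_4+s_{21})R_{22}\\
&\quad+(s_3+s_{11})R_{13}+s_3R_{211}+s_2R_{121}+s_1R_{112}+R_{1111}\,.
\end{split}
\end{equation}
We prove that $G_n(q,1;A)=\chb_q(\PF_n)$, and that the commutative image of $G_n$
is $\omega\nabla e_n$ (Theorem~\ref{main}). In terms of ordinary ribbon Schur
functions $r_I$, the second assertion reads
\begin{equation}\label{nabla}
\nabla e_n=\sum_{I\vDash n}f(I)\,r_I\,.
\end{equation}
The theorem covers all $(k,l)$-parking functions, and in particular all the
$\nabla^ke_n$. It is derived from a ribbon expansion of the modified Macdonald
polynomials of arbitrary shape (Theorem~\ref{macdo}). Other expansions of these
functions over standard tableaux appear in \cite{BH,GHXZ,GN,Neg}. To our
knowledge, the ribbon expansions are new.

One would like $\nabla e_n$ to come from an actual bigraded projective
$H_n(0)$-module. It does at $t=1$ by \cite{NT}, and at $t=0$ by Huang's work on
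coinvariants \cite{Hu} (see also \cite{HR}). Formula (\ref{nabla}) allows us to
show that this is impossible for all sufficiently large $n$
(Theorem~\ref{noproj}). The negative coefficients which occur in $G_n$ are then
unavoidable in any lift.

\section{Notations}

For noncommutative symmetric functions, we follow \cite{NCSF1,NT}. The algebra
$\NSym$ is generated by the $S_n=S_n(A)$. A composition $I\vDash n$ has descent
set $\Des(I)\subseteq[n-1]$ and mirror image $\bar I$, and $\Des(I^c)$ is the
complement of $\Des(I)$. The ribbons are defined by
$S^J=\sum_{\Des(I)\subseteq\Des(J)}R_I$. Their commutative images satisfy
$r_{\bar I}=r_I$ and $\omega r_I=r_{I^c}$. The indecomposable projective
$H_n(0)$-modules have noncommutative characteristics $R_I$, and quasi-symmetric
characteristics $r_I$. The rearrangements of a word of packed evaluation $J$ span
a projective module of characteristic $S^J$ \cite{KT}.

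We write $\Sym$ for the symmetric functions of an alphabet $X$ over $\Q(q,t)$,
and use the $\lambda$-ring notation, with $\sigma_u(X)=\sum_nh_n(X)u^n$. The
variables $q,t,y,z,u$ are of rank one. Set $M=(1-q)(1-t)$ and
\begin{equation}\label{zeta}
\zeta(u)=\sigma_u(-M)=\frac{(1-u)(1-qtu)}{(1-qu)(1-tu)}
=1-\frac{Mu}{(1-qu)(1-tu)}\,.
\end{equation}

The cell in column $i+1$ and row $j+1$ of a diagram is identified with the
monomial $q^it^j$. The sum and the product of the cells of $\nu$ are denoted by
$B_\nu$ and $N_\nu$. Its sets of addable and removable cells are $\Add(\nu)$ and
$\Rem(\nu)$. One has $|\Add(\nu)|=|\Rem(\nu)|+1$, and
\begin{equation}\label{corners}
1-MB_\nu=\sum_{\alpha\in\Add(\nu)}\alpha-qt\sum_{\rho\in\Rem(\nu)}\rho\,.
\end{equation}

The modified Macdonald polynomials $\Ht_\mu$ form a basis of $\Sym$, and
$\nabla\Ht_\mu=N_\mu\Ht_\mu$. It will be convenient to work with
$P_\mu=N_\mu^{-1}\omega\Ht_\mu$. Let $\chi$ be the specialization $X=1$ and
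$\eta=\chi\circ\omega$. Thus $\chi(h_k)=1$ for all $k$, while $\eta(h_1)=1$ and
$\eta(h_k)=0$ for $k\ge2$. We shall use only three classical facts about Macdonald
polynomials (\cite{GH}, \cite{GHT}, \cite[VI.6]{Mcd}): the normalization, the
eigenvalue equation, and the support of the Pieri rule. For the $P_\mu$, they read
\begin{gather}
\chi(P_\mu)=1\,,\qquad \eta(P_\mu)=N_\mu^{-1}\,,\label{M1}\\
[z^0]\ \sigma_z(X)\,P_\mu(X-M/z)=(1-MB_\mu)\,P_\mu\,,\label{M2}\\
h_1P_\nu=\sum_{\alpha\in\Add(\nu)}d_\alpha P_{\nu+\alpha}\,,
\quad\text{with all $d_\alpha\ne0$.}\label{M3}
\end{gather}

\section{Generalized $q,t$-Catalan numbers}

\subsection{}
For $\rho\in\Rem(\nu)$, define coefficients $\tau_{\nu,\rho}(\alpha)$ by the
partial fraction expansion
\begin{equation}\label{tau}
g_{\nu,\rho}(u):=\frac{\prod_{\rho'\in\Rem(\nu),\,\rho'\ne\rho}(1-qt\rho'u)}
{\prod_{\alpha\in\Add(\nu)}(1-\alpha u)}
=\sum_{\alpha\in\Add(\nu)}\frac{\tau_{\nu,\rho}(\alpha)}{1-\alpha u}\,.
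\end{equation}
By (\ref{corners}), we also have
\begin{equation}\label{gprod}
g_{\nu,\rho}(u)=\frac{1}{(1-u)(1-qt\rho u)}\prod_{c\in\nu}\zeta(cu)\,.
\end{equation}
Let $\SYT_m$ be the set of standard tableaux with $m$ cells. For $T\in\SYT_m$,
let $z_i$ be the cell containing $i$, so that $z_1=1$, and let $T'$ be obtained by
erasing $m$. The weight of $T$ is $1$ if $m=1$, and otherwise
\begin{equation}
\wt(T)=\wt(T')\ \tau_{\sh(T'),z_{m-1}}(z_m)\,.
\end{equation}
For $a\in\N^m$, the generalized $q,t$-Catalan number of \cite{GHSR} is
\begin{equation}\label{deff}
f(a)=\sum_{T\in\SYT_m}\wt(T)\,z_1^{a_1}\cdots z_m^{a_m}\,.
\end{equation}

\begin{example}{\rm
Let $s_{i,j}=(q^{i+1}t^j-t^{i+1}q^j)/(q-t)$, so that $s_{i,j}=-s_{j-1,i+1}$. The
tableaux $(1,q,q^2)$ and $(1,q,t)$ have weights $[(1-t/q)(1-t/q^2)]^{-1}$ and
$[(1-t/q)(1-q^2/t)]^{-1}$. One finds
\begin{equation}\label{small}
f(a)=1\,,\qquad f(a,b)=s_b\,,\qquad f(a,b,c)=\sum_{j=0}^cs_{b+2c-2j,\,j}\,.
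\end{equation}
Also, $f(1^n)$ is the usual $q,t$-Catalan number.
}\end{example}

\subsection{}
Consider the following kernel, expanded in powers of the $u_j/u_i$ for $i<j$:
\begin{equation}
K(u_1,\ldots,u_m)=\frac{\prod_{i<j}\zeta(u_j/u_i)}{\prod_{i<m}(1-qt\,u_{i+1}/u_i)}\,.
\end{equation}
For $b\in\N^m$, set
\begin{equation}\label{Kb}
\K_b(X)=[u_1^{b_1}\cdots u_m^{b_m}]\
\sigma_{u_1}(X)\cdots\sigma_{u_m}(X)\,K(u_1,\ldots,u_m)\,.
\end{equation}
Up to $\omega$, these are the symmetric functions on the algebraic side of the
shuffle theorems \cite{GN,BHMPS1}. The next lemma is from \cite{GHSR}, and we
recall the argument.

\begin{lemma}\label{lemf}
One has $f(a)=\K_a(1)$. Hence $f(a)$ belongs to $\Z[q,t]$ and is symmetric in
$q,t$. If $\lambda=(a_2+\cdots+a_m,\ a_3+\cdots+a_m,\ \ldots,\ a_m)$, then
\begin{equation}\label{ft1}
f(a)|_{t=1}=\sum_{\mu\subseteq\lambda}q^{|\lambda|-|\mu|}\,.
\end{equation}
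\end{lemma}

\begin{Proof}
If $p$ is a polynomial and $e\ge0$, the coefficient of $u^e$ in
$p(1/u)/(1-\alpha u)$ is $\alpha^ep(\alpha)$. We apply this rule to
$K(u)\prod_i(1-u_i)^{-1}$, one variable at a time. The first step sets $u_1=1$.
Suppose that $u_1,\ldots,u_i$ have been set to $1/z_1,\ldots,1/z_i$, where the
$z_j$ form a standard tableau of shape $\nu$. By (\ref{gprod}), the factors
depending on $u_{i+1}$ alone multiply to $g_{\nu,z_i}(u_{i+1})$. In each degree in
the later variables, the other factors are polynomials in $1/u_{i+1}$. The next
step is therefore a sum over $\alpha\in\Add(\nu)$, in which $u_{i+1}=1/\alpha$ and
a factor $\tau_{\nu,z_i}(\alpha)\alpha^{a_{i+1}}$ appears. This gives (\ref{deff}).

At $t=1$, we have $\zeta=1$ and $K=\prod_i(1-qu_{i+1}/u_i)^{-1}$. Write
$\lambda_i-\mu_i$ for the exponent of $qu_{i+1}/u_i$ in a term of $K$. This term
contributes to $\K_a(1)$ exactly when $\mu$ is a partition.
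\end{Proof}

\section{Macdonald polynomials and ribbons}

\subsection{Operators}

Let $V=\Sym[y]$, graded by total degree. Multiplication by $y$ is denoted by $y$.
Define linear maps $\pi:V\to\Sym$, $Z:V\to V$ and $\partial:\Sym\to V$ by setting,
for $F\in\Sym$,
\begin{equation}
\begin{split}
\pi(y^kF)&=h_{k+1}F\,,\\
Z(y^kF)&=h_k(X+(q+t-1)y)\,F(X-My)\,,\\
ZF&=F-My\,\partial F\,.
\end{split}
\end{equation}
Since $(q+t-1)-qt=-M$, we have for $G\in V$
\begin{equation}\label{ZY}
Z(yG)=qt\,y\,ZG+Z\pi G\,.
\end{equation}
Finally, define $\B:V\to V$ recursively by
\begin{equation}
\B F=\pi\partial F\quad(F\in\Sym)\,,\qquad \B(yG)=y\,(\B+Z)G\quad(G\in V)\,.
\end{equation}
Equation (\ref{M2}) says that $\B P_\mu=B_\mu P_\mu$.

Up to a plethystic substitution and normalizations, $y$, $Z$ and $\pi$ come from
the Dyck path algebra of \cite{CM}, and the basis of Proposition~\ref{eigen} is the
fixed point basis of \cite{CGM} for nested Hilbert schemes. The case that we need
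admits a short direct treatment.

\begin{lemma}\label{comm}
One has $\pi(\B+Z)=\B\pi$ and $\B Z=Z\B$.
\end{lemma}

\begin{Proof}
By (\ref{zeta}), $\partial h_{k+1}=h_k(X+(q+t)y)=\sum_jy^{k-j}h_j(X+(q+t-1)y)$.
Iterating the definition of $\B$, we get for $F\in\Sym$
\begin{equation}\label{BZ}
(\B+Z)(y^kF)=y^k\B F+\sum_{j=0}^ky^{k-j}Z(y^jF)=y^k\B F+\partial h_{k+1}\cdot ZF\,.
\end{equation}
As $Z$ is multiplicative on $\Sym$,
\begin{equation}\label{leib}
\partial(h_{k+1}F)=h_{k+1}\partial F+\partial h_{k+1}\cdot ZF\,.
\end{equation}
The map $\pi$ is $\Sym$-linear, so that (\ref{BZ}) and (\ref{leib}) have the same
image under $\pi$. This is the first relation.

Write $\partial F=\sum_ky^kF_k$ and $\partial F_k=\sum_jy^jF_{kj}$. The polynomial
\begin{equation*}
\sum_{k,j}y^k{y'}^jF_{kj}=\frac{F(X)-F(X-My)-F(X-My')+F(X-My-My')}{M^2yy'}
\end{equation*}
is symmetric in $y,y'$. Hence $\sum_ky^k\B F_k=\sum_kh_{k+1}\partial F_k$, and
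(\ref{BZ}), (\ref{leib}) give $(\B+Z)\partial F=\partial\B F$. It follows that
$\B ZF=\B F-My\,\partial\B F=Z\B F$. If now $\B ZG=Z\B G$, then by (\ref{ZY}) and
the first relation,
\begin{equation*}
\B Z(yG)=qt\,y(\B+Z)ZG+Z\B\pi G=(qt\,yZ+Z\pi)(\B+Z)G=Z\B(yG)\,.
\end{equation*}
The second relation follows by induction on the degree in $y$.
\end{Proof}

\begin{proposition}\label{eigen}
The component $V_n$ has a basis $(E_{\nu,\alpha})$, indexed by $\nu\vdash n$ and
$\alpha\in\Add(\nu)$, such that
\begin{equation}
\B E_{\nu,\alpha}=B_\nu E_{\nu,\alpha}\,,\qquad
ZE_{\nu,\alpha}=\alpha E_{\nu,\alpha}\,,\qquad
\pi E_{\nu,\alpha}=P_{\nu+\alpha}\,.
\end{equation}
Moreover, $\tau_{\nu,\rho}(\alpha)=\alpha d_\alpha/(\alpha-qt\rho)$ for
$\rho\in\Rem(\nu)$, and
\begin{equation}\label{ypieri}
yE_{\nu-\rho,\rho}=\sum_{\alpha\in\Add(\nu)}\tau_{\nu,\rho}(\alpha)\,E_{\nu,\alpha}\,.
\end{equation}
\end{proposition}

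\begin{Proof}
Take $E_{\emptyset,1}=1$ and argue by induction on $n$. When $\nu$ is fixed, we
abbreviate $E_{\nu-\rho,\rho}$ to $E_\rho$. The $P_\nu$ and the $yE_\rho$ form a
basis of $V_n=\Sym_n\oplus yV_{n-1}$, and are eigenvectors of $\B$ for the
eigenvalue $B_\nu$. The $B_\nu$ being distinct, the eigenspace $V_\nu$ has
dimension $1+|\Rem(\nu)|=|\Add(\nu)|$.

By Lemma~\ref{comm}, $V_\nu$ is stable under $Z$, and $\pi(V_\nu)$ is stable under
$\B$. The latter space contains $\pi P_\nu=h_1P_\nu$, hence all the
$P_{\nu+\alpha}$ by (\ref{M3}). Comparing dimensions, we see that $\pi$ maps
$V_\nu$ isomorphically onto their span. Let $E_{\nu,\alpha}$ be the preimage of
$P_{\nu+\alpha}$. It is an eigenvector of $\B+Z$ for the eigenvalue
$B_\nu+\alpha$, hence of $Z$ for the eigenvalue $\alpha$.

We have $P_\nu=\sum_\alpha d_\alpha E_{\nu,\alpha}$, and
$(Z-qt\rho)\,yE_\rho=ZP_\nu$ by (\ref{ZY}). The cell $qt\rho$ is not addable, so
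that
\begin{equation}\label{yE}
yE_\rho=\sum_\alpha\frac{\alpha d_\alpha}{\alpha-qt\rho}\,E_{\nu,\alpha}\,.
\end{equation}
Applying $\chi$ to (\ref{M3}) gives $\sum_\alpha d_\alpha=1$. The form $\eta\pi$
vanishes on $yV$, and applying it to (\ref{yE}) gives
$\sum_\alpha d_\alpha/(\alpha-qt\rho)=0$ by (\ref{M1}). Thus the rational function
$\sum_\alpha d_\alpha/(1-\alpha u)$ has the value $1$ at $u=0$ and vanishes at all
the $1/(qt\rho)$. Its numerator has degree at most $|\Rem(\nu)|$, so this function
is $(1-qt\rho u)g_{\nu,\rho}(u)$. Comparing the poles at $u=1/\alpha$ identifies
the coefficients of (\ref{yE}) with the $\tau_{\nu,\rho}(\alpha)$.
\end{Proof}

For $T\in\SYT_m$, put $E_T=E_{\sh(T'),z_m}$. By iteration of (\ref{ypieri}),
\begin{equation}\label{word}
Z^{a_m}y\,Z^{a_{m-1}}y\cdots y\,Z^{a_1}\cdot1
=\sum_{T\in\SYT_m}\wt(T)\,z_1^{a_1}\cdots z_m^{a_m}\,E_T\,.
\end{equation}

\subsection{The ribbon expansion}

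With $T\in\SYT_n$, we associate the symmetric function
\begin{equation}
\Phi_T=\sum_{I\vDash n}\Big(\prod_{j\in\Des(I)}z_{j+1}^{-1}\Big)\,r_I\,.
\end{equation}
Sums of this form, with free parameters in place of the cells, are considered in
\cite{HLT}. For $\rho\in\Rem(\mu)$, let $\SYT(\mu,\rho)$ be the set of standard
tableaux of shape $\mu$ whose largest entry lies in $\rho$, and let $W(\mu,\rho)$
be the sum of their weights.

\begin{theorem}\label{macdo}
For any $\mu\vdash n$ and any $\rho\in\Rem(\mu)$, one has $W(\mu,\rho)\ne0$ and
\begin{equation}\label{avP}
\sum_{T\in\SYT(\mu,\rho)}\wt(T)\,\Phi_T=W(\mu,\rho)\,P_\mu\,.
\end{equation}
Equivalently,
\begin{equation}\label{avH}
\Ht_\mu=\frac1{W(\mu,\rho)}\sum_{T\in\SYT(\mu,\rho)}\wt(T)
\sum_{I\vDash n}\Big(\prod_{j\in\Des(I)}z_{j+1}\Big)\,r_I\,.
\end{equation}
\end{theorem}

\begin{Proof}
We first invert (\ref{ypieri}). Fix $\nu\vdash n\ge1$ and $\alpha\in\Add(\nu)$, and
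expand $E_{\nu,\alpha}$ on the basis $P_\nu,\,yE_\rho$ of $V_\nu$. The form
$\eta\pi$ yields the coefficient of $P_\nu$. The form $\chi\pi$ takes the value $1$
on all these vectors, and yields the sum of the coefficients. We obtain
\begin{equation}\label{inv}
E_{\nu,\alpha}=\alpha^{-1}P_\nu+\sum_{\rho\in\Rem(\nu)}\beta_\rho\,yE_\rho\,,
\qquad\sum_\rho\beta_\rho=1-\alpha^{-1}\,.
\end{equation}
By (\ref{ZY}), the equation $ZE_{\nu,\alpha}=\alpha E_{\nu,\alpha}$ becomes
$ZP_\nu-P_\nu=\sum_\rho(\alpha-qt\rho)\beta_\rho\,yE_\rho$, that is,
\begin{equation}\label{dP}
\partial P_\nu=-M^{-1}\sum_\rho(\alpha-qt\rho)\,\beta_\rho\,E_\rho\,.
\end{equation}

The key point is that $y^{n-1}$ is in the image of $\partial$. Indeed, the power
sum $p_n$ satisfies $\partial p_n=M^{-1}(1-q^n)(1-t^n)\,y^{n-1}$. So there are
scalars $\kappa_\nu$ such that $y^{n-1}=\sum_{\nu\vdash n}\kappa_\nu\,\partial P_\nu$.
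On the other hand, (\ref{word}) shows that the coefficient of $E_{\nu-\rho,\rho}$
in $y^{n-1}$ is $W(\nu,\rho)$. Hence
$W(\nu,\rho)=-M^{-1}\kappa_\nu(\alpha-qt\rho)\beta_\rho$, and
\begin{equation}\label{bayes}
W(\nu,\rho)\,\tau_{\nu,\rho}(\alpha)=c\,\beta_\rho\,,
\quad\text{where $c=-M^{-1}\kappa_\nu\,\alpha\,d_\alpha$ does not depend on $\rho$.}
\end{equation}
Summing over $\rho$ gives $W(\nu+\alpha,\alpha)=c\,(1-\alpha^{-1})$. If the
$W(\nu,\rho)$ are nonzero, then so are $\kappa_\nu$, $c$ and
$W(\nu+\alpha,\alpha)$. This proves the first assertion by induction.

Now define $\widehat\Phi_T\in V$ by $\widehat\Phi_T=1$ if $T$ has one cell, and
\begin{equation}
\widehat\Phi_T=z_n^{-1}\,\pi\widehat\Phi_{T'}+(1-z_n^{-1})\,y\,\widehat\Phi_{T'}
\end{equation}
if $T$ has $n\ge2$ cells. Unrolling the recursion, we find
\begin{equation*}
\pi\widehat\Phi_T=\sum_{J\vDash n}h_J\prod_{j\in\Des(J)}z_{j+1}^{-1}
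\prod_{j\in\Des(J^c)}(1-z_{j+1}^{-1})=\Phi_T\,.
\end{equation*}
It is therefore sufficient to prove that the sum of the $\wt(T)\widehat\Phi_T$ over
$\SYT(\mu,\rho)$ is $W(\mu,\rho)E_{\mu-\rho,\rho}$. This is clear for one cell. If it
holds for the shape $\nu$, then by (\ref{bayes}) and (\ref{inv}), the sum over
$\SYT(\nu+\alpha,\alpha)$ is
\begin{equation*}
\sum_\rho c\,\beta_\rho\left(\alpha^{-1}P_\nu+(1-\alpha^{-1})\,yE_\rho\right)
=c\,(1-\alpha^{-1})\,E_{\nu,\alpha}=W(\nu+\alpha,\alpha)\,E_{\nu,\alpha}\,.
\end{equation*}
This proves (\ref{avP}). Applying $N_\mu\omega$ and changing $I$ into $I^c$ gives
(\ref{avH}).
\end{Proof}

\begin{example}{\rm
For $\mu=(2,2)$, the tableaux $(1,q,t,qt)$ and $(1,t,q,qt)$ have weights
proportional to $(1-q)(t^2-q)$ and $(1-t)(t-q^2)$. The Schur function $s_{22}(X)$
occurs only in $r_{22}$ and $r_{121}$. Its coefficient in $\Ht_{22}$ is thus the
average of $z_3+z_2z_4$,
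\begin{equation*}
\frac{(1-q)(t^2-q)(t+q^2t)+(1-t)(t-q^2)(q+qt^2)}{(t-q)(1-qt)}=q^2+t^2\,.
\end{equation*}
}\end{example}

\section{The $(q,t)$-characteristic of parking functions}

\subsection{}
A word in $y$ and $Z$ can be evaluated by (\ref{word}). It can also be evaluated
as a constant term, and the comparison is a form of the transposition identity
for Negu\c t elements \cite{BHMPS2}.

\begin{lemma}\label{ct}
For $b\in\N^m$, one has
$\K_b(X)=\left(Zy^{b_1}Zy^{b_2}\cdots Zy^{b_m}\cdot1\right)|_{y=0}$.
\end{lemma}

\begin{Proof}
For $G=G(y,X)\in V$, the definition of $Z$ can be rewritten as
\begin{equation*}
ZG=[u^0]\ \sigma_u(X)\,\frac{\zeta(uy)}{1-qtuy}\ G(1/u,X-My)\,.
\end{equation*}
Since $\sigma_{u_j}(X-My)=\sigma_{u_j}(X)\zeta(u_jy)$, induction on $m$ gives
\begin{equation*}
Zy^{b_1}\cdots Zy^{b_m}\cdot1=[u_1^{b_1}\cdots u_m^{b_m}]\
\sigma_{u_1}(X)\cdots\sigma_{u_m}(X)\,K(1/y,u_1,\ldots,u_m)\,,
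\end{equation*}
and it remains to put $y=0$.
\end{Proof}

\subsection{}
Let $k,l,n\ge1$. The set $\PF_n^{(k,l)}$ consists of the words over the positive
integers whose nondecreasing rearrangement $w_1\cdots w_n$ satisfies
$w_i\le l+(i-1)k$. The area of such a word is $\sum_i(l+(i-1)k-w_i)$, and
$\PF_n=\PF_n^{(1,1)}$. For $I\vDash n$, put $\epsilon_j=1$ if $j\in\Des(I)$, and
$\epsilon_j=0$ otherwise. We define
\begin{equation}\label{Gkl}
G_n^{(k,l)}(q,t;A)=\sum_{I\vDash n}
f(0,\,k-\epsilon_{n-1},\,\ldots,\,k-\epsilon_1,\,l-1)\ R_I(A)\,.
\end{equation}
By Lemma~\ref{lemf}, the coefficients are in $\Z[q,t]$ and symmetric in $q,t$.

\begin{theorem}\label{main}
{\rm (i)} At $t=1$, $G_n^{(k,l)}$ is the noncommutative characteristic of the
$H_n(0)$-module ${\mathbb C}\PF_n^{(k,l)}$, graded by the area.

{\rm (ii)} The commutative image of $G_n^{(k,l)}$ is $\K_b(X)$, where $b_i$ is the
number of occurrences of $i$ in the word $(l,\,l+k,\,\ldots,\,l+(n-1)k)$. For $l=1$,
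it is equal to $\omega\nabla^ke_n$.

{\rm (iii)} For $k=l=1$, the coefficient of $R_I$ is $f(I^c)$. Thus $G_n^{(1,1)}$ is
the function $G_n$ of {\rm(\ref{Gn})}, and $\nabla e_n=\sum_{I\vDash n}f(I)\,r_I$.
\end{theorem}

\begin{Proof}
(i) Each nondecreasing word $w\in\PF_n^{(k,l)}$ contributes $q^{{\rm area}(w)}S^J$
to the characteristic, where $J$ is its packed evaluation. The coefficient of $R_I$
therefore enumerates those $w$ for which $w_j<w_{j+1}$ whenever $j\in\Des(I)$. Set
$\mu_{n+1-i}=w_i-1-\sum_{j<i}\epsilon_j$. This is a bijection from these words onto
the partitions $\mu\subseteq\lambda$, where
$\lambda_{n+1-i}=l-1+\sum_{j<i}(k-\epsilon_j)$. The area becomes $|\lambda|-|\mu|$,
and we conclude by (\ref{ft1}).

(ii) By (\ref{deff}), the commutative image is
\begin{equation*}
\sum_{T\in\SYT_{n+1}}\wt(T)\,(z_1\cdots z_n)^k\,z_{n+1}^{l-1}
\sum_{I\vDash n}\Big(\prod_{j\in\Des(I)}z_{n+1-j}^{-1}\Big)\,r_I\,.
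\end{equation*}
As $r_I=r_{\bar I}$, the inner sum is $\Phi_{T'}$. Its coefficient is the product of
$\wt(T')$ by a function of $\sh(T')$, $z_n$ and $z_{n+1}$ only. Theorem~\ref{macdo}
then allows us to replace $\Phi_{T'}$ by $P_{\sh(T')}$, and the image is
\begin{equation}\label{image}
\sum_{T\in\SYT_{n+1}}\wt(T)\,(z_1\cdots z_n)^k\,z_{n+1}^{l-1}\,P_{\sh(T')}\,.
\end{equation}
By (\ref{inv}), $E_T|_{y=0}=z_{n+1}^{-1}P_{\sh(T')}$. According to (\ref{word}), the
sum (\ref{image}) is the value at $y=0$ of $Z^ly\,(Z^ky)^{n-1}\cdot1$. This is
$\K_b(X)$ by Lemma~\ref{ct}.

If $l=1$, we can sum over $z_{n+1}$ in (\ref{image}), using
$\sum_\alpha\tau_{\nu,\rho}(\alpha)=g_{\nu,\rho}(0)=1$. There remains
$\sum_{T\in\SYT_n}\wt(T)N_{\sh(T)}^kP_{\sh(T)}$. Now (\ref{word}) gives
$h_n=\pi(y^{n-1})=\sum_T\wt(T)P_{\sh(T)}$, so that this sum is $\omega\nabla^ke_n$.

(iii) For $T\in\SYT_{n+1}$, the value of $E_T$ at $y=0$, $X=1$ is $z_{n+1}^{-1}$. By
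(\ref{word}), the coefficient of $R_I$ is thus the value at $y=0$, $X=1$ of
\begin{equation}\label{wordI}
Zy\ Z^{1-\epsilon_1}y\ Z^{1-\epsilon_2}y\cdots Z^{1-\epsilon_{n-1}}y\cdot1
=Zy^{j_1}\cdots Zy^{j_r}\cdot1\,,
\end{equation}
where $(j_1,\ldots,j_r)=I^c$. By Lemmas~\ref{ct} and~\ref{lemf}, it is
$\K_{I^c}(1)=f(I^c)$. The last formula follows from (ii) by applying $\omega$.
\end{Proof}

By (i) and the theorem of \cite{NT}, the solution of (\ref{qlag}) is
$\sum_n(qx)^{n+1}G_n(q,1;A)$, where $G_0=1$. For arbitrary $t$, there is still a
functional equation, with coefficients in $V$.

\begin{corollary}
Let $U$ be the unique series in $x$ over $\NSym\otimes V$ such that
\begin{equation}
U=\sum_{i\ge1}x^i\,S_i(A)\ \big((Z-1)y\big)^{i-1}\,(1+yU)\,,
\end{equation}
the operators acting on $V$. Then $\sum_{n\ge0}x^nG_n(q,t;A)=1+\chi\pi(U)$.
\end{corollary}

\begin{Proof}
By (\ref{ZY}), $(ZyG)|_{y=0}=\pi G$. So (\ref{wordI}) shows that the coefficient of
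$R_I$ in $G_n$ is the image by $\chi\pi$ of
$Z^{1-\epsilon_1}y\cdots Z^{1-\epsilon_{n-1}}y\cdot1$. By inclusion-exclusion, the
coefficient of $S^I$ is obtained by writing $y$ at each descent of $I$ and $(Z-1)y$
at each other position. These are the terms produced by iterating the equation.
\end{Proof}

\section{Projective $0$-Hecke modules}

\subsection{Positive linear forms}

The quasi-symmetric characteristic of a bigraded projective $H_n(0)$-module is a
combination of the $r_I$ with coefficients in $\N[q,t]$. The expansion
(\ref{nabla}) is not of this kind for $n\ge5$, since
\begin{equation}
f(a,1,3)=s_7+s_{51}+s_{32}-s_{22}
\end{equation}
contains the term $-q^2t^2$. But the $r_I$ are linearly dependent, and another
expansion might be positive. To exclude this, we need linear forms which are
nonnegative on all ribbons.

Let $m_1(J)$ be the number of parts of $J$ equal to $1$, and define $\varphi_m$ on
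$\Sym_n$ by $\varphi_m(h_J)=\binom{m_1(J)}{m}$.

\begin{lemma}\label{phi}
The value $\varphi_m(r_I)$ is the number of $(a_0,\ldots,a_m)\in\N^{m+1}$ such that
erasing the zeros of $(a_0,1,a_1,1,\ldots,1,a_m)$ gives $I$. In particular,
$\varphi_m(r_I)\ge0$.
\end{lemma}

\begin{Proof}
A sequence of this form with sum $n$ amounts to a choice of $m$ intervals
$[i,i+1]$ in $[0,n]$. The descents of the resulting composition are the endpoints
of these intervals other than $0$ and $n$. They all belong to $\Des(J)$ iff each
chosen interval is a part of $J$. So the numbers of the statement, summed over the
$I$ with $\Des(I)\subseteq\Des(J)$, give $\binom{m_1(J)}{m}$. The same holds for the
$\varphi_m(r_I)$, and the lemma follows by M\"obius inversion.
\end{Proof}

Diagonal harmonics carry an action of $GL_2$ commuting with that of $\SG_n$. For a
projective $H_n(0)$-module with a commuting polynomial action of $GL_2$, the
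characteristic is a nonnegative combination of products $s_\lambda(q,t)\,r_I$. This
stronger requirement is easily settled.

\begin{proposition}
The function $\nabla e_n$ is a nonnegative combination of products
$s_\lambda(q,t)\,r_I$ iff $n\le4$.
\end{proposition}

\begin{Proof}
For $n\le4$, see (\ref{first}). For $n\ge5$, Lemma~\ref{phi}, (\ref{nabla}) and
(\ref{small}) give
\begin{equation*}
\varphi_1(\nabla e_n)=s_1+s_{n-1}+\sum_{c=1}^{n-2}\sum_{j=0}^cs_{2c+1-2j,\,j}\,.
\end{equation*}
The only term equal to $\pm s_{22}$ is $s_{1,3}=-s_{22}$, obtained for $c=j=3$. The
coefficient of $s_{22}(q,t)$ is thus $-1$.
\end{Proof}

\subsection{The asymptotic obstruction}

Without the action of $GL_2$, we use the form $\varphi_2$, and let $q$ and $t$ tend
to $1$ as $n$ grows.

\begin{theorem}\label{noproj}
For all sufficiently large $n$, there are real numbers $q,t\in(0,1)$ at which
$\nabla e_n$ is not a nonnegative real combination of ribbon Schur functions. For
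these $n$, no bigraded projective $H_n(0)$-module has quasi-symmetric
characteristic $\nabla e_n$ or $\omega\nabla e_n$.
\end{theorem}

\begin{Proof}
Since $\omega$ permutes the ribbons, it is enough to make $\varphi_2(\nabla e_n)$
negative. Fix real numbers $u>v>0$ with $u/v$ irrational, and let
\begin{equation}
q=e^{-u/n}\,,\qquad t=e^{-v/n}\,.
\end{equation}
For a cell $c=q^it^j$, put $\bar c=iu+jv$. These numbers are pairwise distinct, and
$c=e^{-\bar c/n}$. The coefficient $\tau_{\nu,\rho}(\alpha)$ is a quotient of
products of factors of the form $1-e^{-s/n}$, with one more factor in the
denominator. Hence $\tau_{\nu,\rho}(\alpha)/n$ tends to the number
$\bar\tau_{\nu,\rho}(\alpha)$ defined by
\begin{equation}\label{gbar}
\bar g_{\nu,\rho}(s):=\frac{\prod_{\rho'\ne\rho}(\bar\rho'+u+v-s)}
{\prod_\alpha(\bar\alpha-s)}
=\sum_\alpha\frac{\bar\tau_{\nu,\rho}(\alpha)}{\bar\alpha-s}\,.
\end{equation}
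For $T\in\SYT_m$, it follows that $n^{1-m}\wt(T)$ tends to the corresponding product
$\bwt(T)$ of the $\bar\tau$.

By (\ref{nabla}) and Lemma~\ref{phi}, $\varphi_2(\nabla e_n)$ is the sum of the
$f(a_0,1,a_1,1,a_2)$ over $a_0+a_1+a_2=n-2$, zeros being erased. There are $O(n)$
terms in which some $a_i$ vanishes. Each of them involves tableaux with at most
four cells, and is $O(n^3)$. The other terms add up to
\begin{equation*}
\sum_{T\in\SYT_5}\wt(T)\,z_2z_4
\sum_{a_1,a_2\ge1,\ a_1+a_2\le n-3}z_3^{a_1}z_5^{a_2}\,.
\end{equation*}
Divided by $n^2$, the inner sum is a Riemann sum for the integral of
$e^{-s\bar z_3-s'\bar z_5}$ over the triangle $s,s'\ge0$, $s+s'\le1$. So
$n^{-6}\varphi_2(\nabla e_n)$ tends to
\begin{equation}\label{limit}
C(u,v)=\sum_{T\in\SYT_5}\bwt(T)\left(\frac1{\bar z_3\bar z_5}
+\frac{e^{-\bar z_3}}{\bar z_3(\bar z_3-\bar z_5)}
+\frac{e^{-\bar z_5}}{\bar z_5(\bar z_5-\bar z_3)}\right).
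\end{equation}
Collecting the exponentials, write $C(u,v)=\sum_cC_c(u,v)\,e^{-\bar c}$. This is a
finite sum over cells, and each $C_c$ is a homogeneous rational function of degree
$-6$. We shall compute $C_1$ and $C_t$.

The summation over $z_5$ is performed by (\ref{gbar}), so that we only need the
tableaux with four cells. The five of them having $z_2=q$ are listed below, with
$\bar g_T=\bar g_{\sh(T),z_4}$. The five others are obtained by exchanging $u$ and $v$.
\begin{equation*}
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
(z_2,z_3,z_4)&\bwt(T)&\bar g_T(s)\\ \hline
(q,q^2,q^3)&\dfrac1{(v-u)(v-2u)(v-3u)}&\dfrac1{(4u-s)(v-s)}\\
(q,q^2,t)&\dfrac1{(v-u)(v-2u)(3u-v)}&\dfrac{3u+v-s}{(3u-s)(u+v-s)(2v-s)}\\
(q,t,q^2)&\dfrac v{2(v-u)^3(2u-v)}&\dfrac{u+2v-s}{(3u-s)(u+v-s)(2v-s)}\\
(q,t,t^2)&\dfrac1{2(v-u)^3}&\dfrac{2u+v-s}{(2u-s)(u+v-s)(3v-s)}\\
(q,t,qt)&\dfrac{-u}{(v-u)^3(2u-v)}&\dfrac1{(2u-s)(2v-s)}
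\end{array}
\end{equation*}

First, $C_1=\sum_{T\in\SYT_4}\bwt(T)\,\bar g_T(0)/\bar z_3$. The first two rows and
the last three rows contribute respectively
\begin{equation*}
\frac1{24u^2v(u+v)(v-u)(v-2u)}\qquad\text{and}\qquad
\frac1{12uv^2(u+v)(v-u)(2u-v)}\,.
\end{equation*}
Their sum $[24u^2v^2(u+v)(v-u)]^{-1}$ is antisymmetric in $u,v$. Hence $C_1=0$.

Next, $e^{-v}$ occurs in (\ref{limit}) when $z_3=t$ or $z_5=t$. The tableaux with
$z_3=t$ are the extensions of the last three rows. They contribute the sum of the
$-\bwt(T)\,\bar g_T(v)/v$ over these rows, which is
\begin{equation*}
\frac{-1}{v(v-u)^3}\left(\frac{u+v}{2u(2u-v)(3u-v)}-\frac1{2(2u-v)^2}\right)
=\frac{-1}{2uv(u-v)(2u-v)^2(3u-v)}\,.
\end{equation*}
The only tableau with $z_5=t$ is $(1,q,q^2,q^3,t)$. It contributes
\begin{equation*}
\frac1{(v-u)(v-2u)(v-3u)(4u-v)}\cdot\frac1{v(v-2u)}
=\frac1{v(u-v)(2u-v)^2(3u-v)(4u-v)}\,.
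\end{equation*}
Adding the two, we arrive at
\begin{equation}
C_t(u,v)=\frac{-1}{2uv\,(u-v)(2u-v)(3u-v)(4u-v)}<0\,.
\end{equation}

Every cell $c\ne1,t$ has $\bar c\ge\min(u,2v)>v$. Therefore, as $R\to+\infty$,
\begin{equation*}
C(Ru,Rv)=R^{-6}e^{-Rv}\left(C_t(u,v)+o(1)\right).
\end{equation*}
Choose $R$ such that this is negative. Then $\varphi_2(\nabla e_n)<0$ at
$q=e^{-Ru/n}$, $t=e^{-Rv/n}$ for all sufficiently large $n$.
\end{Proof}

In particular, for large $n$, the $0$-Hecke module of parking functions has no
bigrading with characteristic $\omega\nabla e_n$. Similarly, the projective
structure on the coinvariant algebra found in \cite{Hu} has no counterpart on
diagonal coinvariants. We have not determined the smallest $n$ for which a
bigraded projective module fails to exist. By (\ref{first}), it is at least $5$.

\end{document}
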